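# Irreversible Evolution of a Driven Quantum System with One Uncertain Parameter. Kinetic Equation with a Sharp Error Bound.

Claude

*Autonomous unpublished manuscript*

## Abstract

A classical chaotic system becomes irreversible once it is averaged over a small error in its data. Chotorlishvili and Skrinnikov proposed that an error in one parameter does the same for a driven quantum system, making its state mixed and leading to a kinetic equation. Their argument postulates the statistics of the phases and discards memory terms without a controlled estimate.

Here both conclusions are proved for kicked systems with rationally independent level velocities, in the limit where the error is small but the phase it accumulates between kicks is large. The kicks enter the estimates only through a bound $\epsilon$ on each transition amplitude and a bound $\gamma$ on the probability of leaving a level.

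On the kinetic time scale, the averaged density matrix is within $O(\epsilon/\gamma)$ in trace norm of the solution of Pauli's equation. This holds for every initial state and for any number of levels, finite or infinite. An explicit example shows that this order is exact.

The equation remains valid for $o((\gamma/\epsilon)^{2/5})$ kinetic times. For an initial eigenstate it also describes a typical single value of the parameter. The resonance condition and the growth of entropy are obtained with explicit errors.

## INTRODUCTION

How irreversibility arises from unitary evolution is an old question. In quantum chaos it is usually approached through the sensitivity of the motion to a small change of the Hamiltonian [1,2]. A kinetic description asks for more, namely a closed equation for the populations of the levels. For a system driven by unitary kicks $W_1,W_2,\dots$, this is Pauli's equation

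$$p_k(n)=\sum_m P_k(n,m)\,p_{k-1}(m),\qquad P_k(n,m)=|W_k(n,m)|^2. \tag{1}$$

Pauli [3] assumed that the phases are randomized anew at every step. Van Hove [4] argued that, for suitable perturbations, an assumption at the initial time is enough.

Chotorlishvili and Skrinnikov [5] proposed the unavoidable error of a parameter as the source of randomness (see also [6]). They assumed a Gaussian law for the quasienergy differences, deduced a decay of the coherences, and then made Born and Markov approximations. The difficulty is that the same error acts at all times. The state stays correlated with the phases that will act on it later, and this memory has to be estimated.

Master equations for static ensembles were developed in [7], and a random-matrix derivation of Pauli's equation was given in [8]. Rigorous kinetic and diffusive results exist for weak random potentials [9–11], where the dispersion of the free motion is used. They also exist for band matrices [12], where all the couplings are random. For discrete spectra, the decay of one level with a rank-one coupling was recently controlled in [13], while [14] shows that weak coupling alone need not give an irreversible equation.

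A fixed unitary matrix multiplied by static random phases is a standard model in the theory of quantum graphs [15], where (1) is the diagonal approximation. The neglected terms were controlled for short times on special graphs in [16]. The recent mixing results of [17] use fresh phases at each step, which makes (1) exact.

In this work the phases are static, and the kicks are arbitrary deterministic unitary matrices with

$$|W_k(n,m)|\le\epsilon\quad(n\ne m),\qquad 1-|W_k(n,n)|^2\le\gamma\le1. \tag{2}$$

Put $\eta=\epsilon/\gamma$, and let $\tau=k\gamma$ be the kinetic time. We prove that the averaged density matrix after $k$ kicks satisfies

$$\boxed{\ \|\rho_k-\operatorname{diag}p_k\|_1\le\Delta_k:=\sqrt2\,e^{3\eta\tau}\,\eta\,\tau(\sqrt\gamma+\tau)\sqrt{1+\tau}\ } \tag{3}$$

and that the order $\eta$ cannot be improved. To our knowledge, no earlier derivation covers all couplings of the class (2) or determines the exact order of its error. The works [9–12] treat different models, in some of which they reach longer times.

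The proof groups paths by the number of visits to each level. Such families of paths are familiar on quantum graphs [18]. Treating them as a record that grows step by step is the idea of Zhandry's compressed oracle [19]. We show that the record grows only at the kinetic rate, and that it bounds all memory terms at once.

The first part constructs the ensemble and proves that the coherences are small. The second derives the kinetic equation, shows that its error bound is sharp, and treats the entropy.

## I. ORIGIN OF THE MIXED STATE.

Consider the Hamiltonian

$$H(t)=H_0(x)+\sum_{k\ge1}V_k\,\delta(t-kT),\qquad W_k=e^{-iV_k}. \tag{4}$$

The modulation $V\sum_\nu e^{i\nu\Omega t}$ with $\Omega=2\pi/T$, used in [5], is the case $V_k=TV$.

Let $H_0(x)$ have a finite or countable orthonormal eigenbasis $e_n(x)$. Near $x_0$, each $e_n(x)$ is assumed continuous and each eigenvalue $E_n(x)$ twice continuously differentiable. All matrices are written in the basis $e_n=e_n(x_0)$. In place of a statistical hypothesis on the spectrum, we require

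$$\sum_n c_nE_n'(x_0)\ne0 \tag{5}$$

for every nonzero, finitely supported integer vector $c$ with $\sum_nc_n=0$. An oscillator of uncertain frequency violates (5), because $E_0-2E_1+E_2=0$. Thus (5) gives a precise form to the distinction between linear and nonlinear systems drawn in [5].

The ensemble is $x=x_0+\delta x\,\xi$, where $\xi$ has any fixed probability density on $[-1,1]$. Keeping the kicks and their number fixed, we take the limit

$$\delta x\to0,\qquad T\,\delta x\to\infty. \tag{6}$$

The limit is identified by Weyl's equidistribution argument, as on quantum graphs [20]. Put $z_n=e^{i\theta-iTE_n(x)}$, where $\theta$ is an independent uniform overall phase with no physical effect. Consider the mean of $\prod z_n^{c_n}$ for a nonzero, finitely supported integer vector $c$. It vanishes if $\sum c_n\ne0$. Otherwise put $\Phi=\sum c_nE_n$. By (5), one integration by parts gives

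$$\int_{\xi_1}^{\xi_2}e^{-iT\Phi(x_0+\delta x\,\xi)}\,d\xi=O\!\left(\frac1{T\delta x}\right).$$

Approximating the density of $\xi$ in $L^1$ by step functions, we see that the mean tends to zero. Hence the $z_n$ converge in law to independent uniform phases.

Up to the overall phase, the free propagator is $O(x)DO(x)^\dagger$, where $D=\operatorname{diag}(z_n)$ and $O(x)e_n=e_n(x)$. These unitary operators are strongly continuous in $(x,z)$. The state just before kick $k+1$ is therefore a uniformly continuous function on the product of a closed interval and the compact torus of phases. So averages of continuous functions of this state converge to those of

$$\psi_k=DW_k\cdots DW_1Du,\qquad \rho_k=\overline{|\psi_k\rangle\langle\psi_k|}, \tag{7}$$

and the density matrix converges in trace norm. Here $u$ is the initial unit vector, and the bar averages over independent uniform $z_n$. The same $D$ appears in every factor.

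All estimates below are stated for (7). For the one-parameter ensemble they hold with an additional term that vanishes in the limit (6); we claim no rate for that term. Mixed initial states are included in (3) by linearity.

Can a single set of phases keep destroying the coherences that each kick creates? To answer this, expand

$$\psi_j=\sum_\alpha z^\alpha\psi_{j,\alpha},\qquad z^\alpha=\prod_nz_n^{\alpha_n}.$$

The integer $\alpha_n\ge0$ counts the periods spent in level $n$. We call $\alpha$ the *record*. With $1_n$ the unit multi-index, (7) gives

$$\psi_{0,1_n}=u_ne_n,\qquad \psi_{j+1,\beta}(n)=(W_{j+1}\psi_{j,\beta-1_n})(n). \tag{8}$$

The last expression is zero when $\beta_n=0$. Thus $\psi_{j,\alpha}$ is supported on the set of visited levels, $S=\{n:\alpha_n>0\}$.

Define an auxiliary Markov chain of records. It starts at $1_n$ with probability $|u_n|^2$. At step $j+1$ it moves from $\alpha$ to $\alpha+1_n$ with probability

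$$|(W_{j+1}v)(n)|^2,\qquad v=\psi_{j,\alpha}/\|\psi_{j,\alpha}\|. \tag{9}$$

These numbers sum to one by unitarity. By (8) and induction, the chain is at $\alpha$ at time $j$ with probability $\|\psi_{j,\alpha}\|^2$.

Write $\mathbb E$ for expectation over this chain. Let $v_j$ be its current vector, $S_j$ its set of visited levels, and $s_j=|S_j|$. The monomials $z^\alpha$ are orthonormal, so

$$\rho_j=\mathbb E\,|v_j\rangle\langle v_j|. \tag{10}$$

Coherence between two levels can therefore come only from records that contain both.

We need two estimates of (9). Let $v$ be a unit vector supported on a set $S$ of size $s$, and let $W$ satisfy (2). For $n\notin S$, the Cauchy–Schwarz inequality gives

$$|(Wv)(n)|^2\le s\epsilon^2. \tag{11}$$

Next, write the $S\times S$ block of $W$ as $W_d+B_S$, its diagonal and off-diagonal parts. Then $1-\gamma\le\|W_dv\|^2\le1$. Bounding the row and column sums gives $\|B_S\|\le(s-1)\epsilon$. By unitarity,

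$$\sum_{n\notin S}|(Wv)(n)|^2=1-\|W_dv+B_Sv\|^2\le\gamma+2(s-1)\epsilon. \tag{12}$$

So $s_j$ starts at $1$ and increases by one with conditional probability at most (12). For $\mu_j=\mathbb E(s_j-1)$ and $\sigma_j=\mathbb Es_j^2$, using $(2s+1)(s-1)\le2s^2$, we get

$$\mu_{j+1}\le(1+2\epsilon)\mu_j+\gamma,\qquad \sigma_{j+1}\le(1+4\epsilon)\sigma_j+\gamma(3+2\mu_j).$$

Iteration from $\mu_0=0$ and $\sigma_0=1$ gives

$$\mu_j\le e^{2\epsilon j}\gamma j,\qquad \sigma_j\le e^{4\epsilon j}(1+3\gamma j+\gamma^2j^2), \tag{13}$$

and hence

$$\sum_{i<j}\sigma_i\le e^{4\epsilon j}\,j(1+\gamma j)^2. \tag{14}$$

Now let $A$ be a bounded Hermitian matrix with off-diagonal part $A^\circ$. Put

$$a(A)^2=\sup_n\sum_{m\ne n}|A_{mn}|^2,\qquad Q_j=\sum_{m,n\in S_j,\ m\ne n}|A_{mn}|^2.$$

Initially $Q_0=0$. When a new level $n$ is visited, $Q_j$ increases by $2\sum_{m\in S_j}|A_{mn}|^2$. By (11), the conditional mean increment is at most

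$$2s_j\epsilon^2\sum_{m\in S_j}\sum_{n\notin S_j}|A_{mn}|^2\le2\epsilon^2a(A)^2s_j^2.$$

Together with (14), this gives

$$\mathbb EQ_j\le2e^{4\epsilon j}a(A)^2\epsilon^2\,j(1+\gamma j)^2. \tag{15}$$

Since $v_j$ is supported on $S_j$,

$$|\langle v_j,A^\circ v_j\rangle|^2\le Q_j\sum_{m\ne n}|v_j(m)|^2|v_j(n)|^2\le Q_j\left(1-\frac1{s_j}\right).$$

Jensen's inequality and (13) give

$$\mathbb E\left(1-\frac1{s_j}\right)\le\frac{\mu_j}{1+\mu_j}\le\frac{e^{2\epsilon j}\gamma j}{1+\gamma j}.$$

Combining these two bounds with (10), (15) and the Cauchy–Schwarz inequality, we obtain

$$|\operatorname{tr}A^\circ\rho_j|\le\sqrt2\,e^{3\epsilon j}a(A)\,j\epsilon\sqrt{\gamma(1+\gamma j)}. \tag{16}$$

Finally, $\operatorname{tr}A^\circ\rho_k=\operatorname{tr}A\rho_k^\circ$ and $a(A)\le\|A\|$. The supremum over $\|A\|\le1$ yields the result of this part:

$$\boxed{\ \|\rho_k^\circ\|_1\le\sqrt2\,e^{3k\epsilon}\,k\epsilon\sqrt{\gamma(1+k\gamma)}\ }. \tag{17}$$

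This controls all coherences together, with no dependence on the number of levels. Smallness of each element separately, which is what [5] considers, would not give such control in a large system.

Let us check the hypotheses in two examples.

**a) A random-matrix system of the kind assumed in [5].** Let $H_0(x)=H+(x-x_0)V$, where $H$ is one sample of the $N\times N$ Gaussian orthogonal ensemble and $N\ge3$. Let $V$ be a fixed real symmetric matrix with $\|V\|\le1$, not a multiple of the identity. The kick is $e^{-i\lambda V}$ with $0<\lambda\le1$.

The spectrum of $H$ is almost surely simple, and its eigenvector matrix $O$ may be taken uniform on $SO(N)$. The sum in (5) is $\sum c_n(O^TVO)_{nn}$, an analytic function of $O$. It is not constant: when $O$ diagonalizes $V$, exchanging two unequal eigenvalues placed at unequal $c_n$ changes it. Hence (5) holds almost surely.

For $W=O^Te^{-i\lambda V}O$ we have $\|W-1\|\le\lambda$, so we may take $\gamma=\lambda^2$. Each off-diagonal element has mean zero, by symmetry under changes of column signs. It is also $2\lambda$-Lipschitz in $O$ for the Hilbert–Schmidt distance. A real $L$-Lipschitz function on $SO(N)$ deviates from its mean by more than $y$ with probability at most $2\exp[-(N-2)y^2/(24L^2)]$ [21].

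A union bound now gives (2) with $\epsilon=C\lambda\sqrt{\ln N/N}$ and an absolute constant $C$, with probability at least $1-1/N$. Thus $\eta$ is small for $\lambda\gg\sqrt{\ln N/N}$. The matrix $H$ is drawn once, and only $x$ is averaged over.

**b) A relativistic rotor of uncertain mass.** On the circle, let $e_n\propto e^{inq}$ and

$$E_n(x)=\sqrt{(n+\tfrac14)^2+x},\qquad n\in\mathbb Z,\quad x>0.$$

The branch points are distinct, so a nontrivial finite sum $\sum c_nE_n'(x)$ diverges at its rightmost one. Being analytic, it has only isolated zeros on $x>0$. Therefore (5) holds for all but countably many $x_0$.

Bessel functions of integer order satisfy $|J_n(y)|\le|y|^{-1/3}$ for real $y\ne0$ [22]. The kick $e^{-iK\sin q}$ thus satisfies (2) with $\gamma=1$ and $\epsilon=K^{-1/3}$.

The weak kick $e^{-i\lambda\sin(K\sin q)}$, with $0<\lambda\le1$, has off-diagonal elements $\sum_{l\ne0}J_l(\lambda)J_{m-n}(lK)$. Since $|J_l(\lambda)|\le(\lambda/2)^{|l|}/|l|!$, it satisfies (2) with $\gamma=\lambda^2$ and $\epsilon=2\lambda K^{-1/3}$. In this example nothing is random except the mass.

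We have not verified (5), or the smallness of $\eta$, for the particular quartic oscillator used as an illustration in [5].

## II. KINETIC EQUATION FOR THE DRIVEN SYSTEM.

Let $r_k(n)=\rho_k(n,n)$ be the true populations, and let $p_k$ solve (1) with $p_0(n)=|u_n|^2$. We first write the memory terms exactly.

Take a real function $f$ on the levels with $|f|\le1$, regarded also as a diagonal matrix. Define

$$f_k=f,\qquad f_j=P_{j+1}^Tf_{j+1},\qquad F_j=W_{j+1}^\dagger f_{j+1}W_{j+1}-f_j.$$

Then $|f_j|\le1$, and $F_j$ has zero diagonal. Since $D$ commutes with $f_{j+1}$,

$$\langle\psi_{j+1},f_{j+1}\psi_{j+1}\rangle=\langle\psi_j,(f_j+F_j)\psi_j\rangle.$$

Summing over $j$, we find for every realization of the phases

$$\langle\psi_k,f\psi_k\rangle-\sum_nf(n)p_k(n)=\sum_{j<k}\langle\psi_j,F_j\psi_j\rangle. \tag{18}$$

The off-diagonal entries of a matrix do not change when a multiple of the identity is subtracted. Therefore

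$$\begin{aligned}\sum_{m\ne n}|F_j(m,n)|^2&\le\big\|W_{j+1}^\dagger\big(f_{j+1}-f_{j+1}(n)\big)W_{j+1}e_n\big\|^2\\&=\sum_lP_{j+1}(l,n)\big(f_{j+1}(l)-f_{j+1}(n)\big)^2\le4\gamma.\end{aligned} \tag{19}$$

Average (18), apply (16) with $a(F_j)\le2\sqrt\gamma$, and take the supremum over $f$. This gives

$$\boxed{\ \|r_k-p_k\|_1\le\sqrt2\,e^{3k\epsilon}\,k(k-1)\,\epsilon\gamma\sqrt{1+k\gamma}\ }. \tag{20}$$

Adding (17) and (20) proves (3). In particular, the error tends to zero when $\eta\to0$ and $\tau=o(\eta^{-2/5})$. Neither periodicity of the kicks nor mixing of the chain (1) has been used.

For identical kicks put $\mathcal L=P-1$. On $\ell^1$ we have $\|\mathcal L\|\le2\gamma$, and $P$ and $e^{s\mathcal L}$, $s\ge0$, are contractions. Taylor's formula gives $\|e^{\mathcal L}-P\|\le2\gamma^2$, whence $\|e^{k\mathcal L}-P^k\|\le2\gamma\tau$. With this additional error, $p_k$ may be replaced by the solution at time $kT$ of

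$$\frac{dp_n}{dt}=\sum_{m\ne n}(w_{nm}p_m-w_{mn}p_n),\qquad w_{nm}=\frac{|W_{nm}|^2}{T}. \tag{21}$$

For $W=e^{-iTV}$, the lowest order of $w_{nm}$ is $T|V_{nm}|^2$. This is the average, over a uniform phase $T(E_n-E_m)$, of the golden-rule rate $2\pi|V_{nm}|^2\sum_\nu\delta(E_n-E_m-\nu\Omega)$.

Is the small parameter $\epsilon/\gamma$ only an artifact of the estimates? We now construct a periodically kicked system that attains (20) up to a constant.

Let $Z=3^d$ with $d\ge1$, and let $M=(Z+1)/2$. Restrict the unitary Fourier transform on $(\mathbb Z/3\mathbb Z)^d$ to even functions. In the basis $\delta_0$, $(\delta_y+\delta_{-y})/\sqrt2$, it is a real symmetric orthogonal $M\times M$ matrix $R$.

The zeroth row of $\sqrt ZR$ contains one entry $1$ and $(Z-1)/2$ entries $\sqrt2$. Every other row contains one entry $\sqrt2$ and the numbers $2\cos(2\pi\,y\cdot y'/3)$. Of these, $(Z-3)/6$ equal $2$ and $Z/3$ equal $-1$. The sums of cubes in the two kinds of row are $1+\sqrt2(Z-1)$ and $Z-4+2\sqrt2$. Both are at least $Z/2$.

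Put $b=\sqrt\gamma\,R$, $c=\sqrt{1-\gamma}$ and

$$W=\begin{pmatrix}c&-b\\ b&c\end{pmatrix},\qquad u=\frac{(1,\dots,1)}{\sqrt{2M}},\qquad \epsilon=2\sqrt{\gamma/Z}. \tag{22}$$

This matrix is orthogonal and satisfies (2). For each $n$,

$$\sum_mb_{nm}^3\ge\frac{\gamma\epsilon}4,\qquad\sum_m|b_{nm}|^3\le\gamma\epsilon. \tag{23}$$

Pauli's equation predicts uniform populations at all times. Let $f=-1$ on the first block and $f=1$ on the second. Then

$$W^TfW=(1-2\gamma)f+F,\qquad F=2c\begin{pmatrix}0&b\\ b&0\end{pmatrix},$$

and the average of (18) becomes

$$\sum_nf(n)r_k(n)=\sum_{j<k}(1-2\gamma)^{k-1-j}\operatorname{tr}F\rho_j. \tag{24}$$

Assume $k(\gamma+2\epsilon)\le1/100$. We split $\operatorname{tr}F\rho_j$ according to the number of levels in the record. Records with one level contribute nothing.

A record with two levels contains a level $m$ of the first block and a level $n$ of the second. There are $j$ such records for each pair. Given the record and the final level, exactly one path has a single jump. Its amplitude is $\pm b_{nm}c^{j-1}/\sqrt{2M}$, with the plus sign for final level $n$ and the minus sign for final level $m$.

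At most $\binom j{l-1}$ paths have $l\ge2$ jumps, since the record determines the last jump time from the others. Together these paths contribute at most $|b_{nm}|(e^{j\epsilon}-1)/\sqrt{2M}$ in modulus. We have $0.994\le c^{j-1}\le1$ and $e^{j\epsilon}-1\le0.006$, so

$$\psi_{j,\alpha}(n)\,\psi_{j,\alpha}(m)=-\frac{b_{nm}^2}{2M}\,\kappa_\alpha,\qquad|\kappa_\alpha-1|\le0.03.$$

Multiply by $2F_{nm}=4cb_{nm}$ and sum. By (23), the records with two levels contribute at most

$$-2cj\gamma\epsilon\,(0.25-0.03)\le-0.43\,j\gamma\epsilon.$$

For the remaining records, (12) gives $\Pr(s_i\ge2)\le i\gamma$, and then $\Pr(s_j\ge3)\le j^2\gamma(\gamma+2\epsilon)/2$. By (15) and (19), their contribution has modulus at most

$$\sqrt{\Pr(s_j\ge3)\,\mathbb EQ_j}\le2j\gamma\epsilon\sqrt{j(\gamma+2\epsilon)}\,(1+\gamma j)e^{2\epsilon j}\le0.21\,j\gamma\epsilon.$$

Hence $\operatorname{tr}F\rho_j\le-0.22\,j\gamma\epsilon$. Since $(1-2\gamma)^k\ge0.98$, equation (24) gives $\|r_k-p_k\|_1\ge k(k-1)\epsilon\gamma/10$.

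Successive values of $\epsilon$ in (22) differ by a factor $\sqrt3$. Therefore, for **all** $0<\epsilon\le\sqrt\gamma$ and $k(\gamma+2\epsilon)\le1/100$, some system satisfying (2) has

$$\boxed{\ \|r_k-p_k\|_1\ge\tfrac1{18}\,k(k-1)\,\epsilon\gamma\ }. \tag{25}$$

The restriction $\epsilon\le\sqrt\gamma$ loses nothing, since (2) implies $|W_{nm}|\le\sqrt\gamma$ for $n\ne m$.

Bounds (20) and (25) match up to an absolute constant. Consider the weak-coupling limit $\gamma\to0$ on any fixed interval $0\le\tau\le\tau_0$. *The kinetic equation holds uniformly over the class (2) if and only if $\epsilon/\gamma\to0$, and the worst error is then of exact order $\epsilon/\gamma$.* For necessity, apply (25) with $\min(\epsilon,\gamma)$ in place of $\epsilon$ and $k=\lfloor\min(\tau_0,1/300)/\gamma\rfloor$. We do not know whether the exponent $2/5$ for long times is optimal.

The next question is whether the equation describes only the ensemble or also its individual members. Let the initial state be an eigenvector, $u=e_0$, as in [5].

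The vector $\psi_j\otimes\psi_j$ arises from $z_0^2\,e_0\otimes e_0$ in $2j$ steps: first the operators $DW_i\otimes1$, then the operators $1\otimes DW_i$. As in (8), its Fourier coefficients are supported on $S\times S$. They define a chain of records with $s_0=1$, in which (9) is summed over the index of the idle factor. Inequalities (11) and (12) survive this summation, so (15) holds for the new chain.

The restriction of $A^\circ\otimes A^\circ$ to $S_{2j}\times S_{2j}$ has norm at most $Q_{2j}$. Consequently

$$\overline{\langle\psi_j,A^\circ\psi_j\rangle^2}\le\mathbb EQ_{2j}\le4e^{8\epsilon j}a(A)^2\epsilon^2\,j(1+2\gamma j)^2. \tag{26}$$

Let $\|A\|\le1$. By (26), the off-diagonal part of $A$ contributes at most $2e^{4k\epsilon}\epsilon\sqrt k\,(1+2k\gamma)$ in root mean square. For the diagonal part, use (18), (19), (26) and Minkowski's inequality. Its deviation is at most

$$4e^{4k\epsilon}\epsilon\sqrt\gamma\sum_{j<k}\sqrt j\,(1+2\gamma j)\le4e^{4k\epsilon}\epsilon\sqrt\gamma\,k^{3/2}(1+k\gamma).$$

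Adding the two parts gives

$$\boxed{\ \left[\,\overline{\Big(\langle\psi_k,A\psi_k\rangle-\sum_nA_{nn}p_k(n)\Big)^2}\,\right]^{1/2}\le4e^{4\eta\tau}\eta\sqrt\tau\,(\sqrt\gamma+\tau)(1+\tau)\ }. \tag{27}$$

Thus, at any given time $\tau=o(\eta^{-2/5})$, each fixed bounded observable agrees with the kinetic equation for most values of the parameter. This is so although the state at each value remains pure.

The resonance condition, which is averaged out in the rates (21), also holds in individual members. Take identical kicks and $u=e_0$. Write $U=DW=\Lambda+DW^\circ$, where $\Lambda$ is diagonal with entries $\Lambda_n=z_nW_{nn}$. Since $U$ is unitary,

$$\|(U-\Lambda_0)\psi_k\|=\|W^\circ e_0\|\le\sqrt\gamma.$$

Each column of $W^\circ$ has norm at most $\sqrt\gamma$, so (10) gives $\overline{\|W^\circ\psi_k\|^2}\le\gamma\,\mathbb Es_k$. With (13) we obtain

$$\overline{\sum_n|\Lambda_n-\Lambda_0|^2\,|\psi_k(n)|^2}\le2\gamma\,(2+\tau e^{2\eta\tau}). \tag{28}$$

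For weak kicks on the kinetic time scale, the population therefore concentrates on levels with $E_n-E_0\approx\nu\Omega$. Here each level is shifted by $-T^{-1}\arg W_{nn}$.

It remains to consider the entropy. Let there be $N$ levels and set $k_B=1$. The matrices $P_k$ are doubly stochastic, so by concavity $\mathcal S(p_k)=-\sum_np_k(n)\ln p_k(n)$ does not decrease.

If two density matrices satisfy $\|\rho-\rho'\|_1=2y$, their von Neumann entropies differ by at most $y\ln(N-1)+h(y)$, where $h(y)=-y\ln y-(1-y)\ln(1-y)$ [23]. For $\Delta_k\le1$, equation (3) thus gives

$$|\mathcal S(\rho_k)-\mathcal S(p_k)|\le\tfrac12\Delta_k\ln N+h(\Delta_k/2). \tag{29}$$

The true entropy grows up to this error. Some error is unavoidable: in example (22), $\rho_0$ is maximally mixed, while by (25) the later states are not.

For identical kicks, let $1-g$ be the Euclidean norm of $P$ on vectors with zero sum. Then

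$$\ln N-\mathcal S(p_k)\le\ln\Big(N\sum_np_k(n)^2\Big)\le N\sum_n\Big(p_k(n)-\frac1N\Big)^2\le Ne^{-2gk}.$$

The initial pure state has zero entropy. The entropy gain $\Delta\mathcal S=\mathcal S(\rho_k)$ therefore satisfies

$$0\le\ln N-\Delta\mathcal S\le Ne^{-2gk}+\tfrac12\Delta_k\ln N+h(\Delta_k/2). \tag{30}$$

Suppose that $N\to\infty$, that $g/\gamma$ stays bounded away from zero, and that $\eta(\ln N)^{7/2}\to0$. Then the right side of (30) tends to zero at $k=\lceil g^{-1}\ln N\rceil$.

For example, take $W=\sqrt{1-\gamma}-i\sqrt\gamma\,\mathsf H$, where $\mathsf H$ is a real symmetric Hadamard matrix normalized to be orthogonal. Then $g=\gamma$ and $\eta=(N\gamma)^{-1/2}$, so $N\gamma\gg(\ln N)^7$ suffices. Under these conditions, the law $\Delta\mathcal S=\ln N$ proposed in [5] holds, up to a vanishing error, for the exact averaged state.
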